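\documentclass[letterpaper]{amsart}
\usepackage{amssymb,latexsym}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\ZZ{\mathbb{Z}}
\def\PP{\mathcal{P}}

\begin{document}

\title{A Grid Theorem for Quiver Mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A minor of a quiver is obtained by mutating and deleting vertices. We determine when a minor-closed class of quivers has bounded treewidth on its simply-laced members of bounded degree. There are exactly two obstructions: the quivers of triangulated spheres with holes, and a family of acyclic quivers obtained from these by reversing one arrow in each triangle. In arbitrary genus, the same two families decide whether the simply-laced members have small separators. We also determine all minor-closed classes that are well-quasi-ordered.
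\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Quiver mutation is the combinatorial operation behind the cluster algebras of Fomin and Zelevinsky \cite{FZ}. Many important properties of quivers survive both mutation and the deletion of vertices. Finite type, finite mutation type and mutation-acyclicity are examples. Any such property can be described by the quivers that it excludes. The classification of finite mutation type \cite{FSTu}, and the study of its forbidden subquivers in \cite{S1}, show that exclusion can force a great deal of structure. In this paper we ask what is forced by excluding arbitrary quivers. For graphs, the basic answer is the grid theorem \cite{RS}: a minor-closed class has bounded treewidth if and only if it omits a planar graph. We prove its counterpart for quivers. Triangulated surfaces turn out to be one of precisely two obstructions.

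We first fix the language. A \emph{quiver} $Q$ is a finite directed graph without loops or $2$-cycles. We identify it with the skew-symmetric matrix $B=(b_{ij})$, where $b_{ij}>0$ counts the arrows from $i$ to $j$. The number $|b_{ij}|$ is the \emph{weight} of the edge $\{i,j\}$, and $Q$ is \emph{simply-laced} if all its edges have weight $1$. We write $mQ$ for the quiver with matrix $mB$, and $\Theta_m$ for the quiver with two vertices and $m$ arrows. Subquivers are always full. With $[x]_+=\max(x,0)$, the \emph{mutation} $\mu_k$ changes the signs in row and column $k$ and replaces every other entry by
\[
b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+ .
\]
We call $H$ a \emph{minor} of $Q$, and write $H\preceq Q$, if $H$ is isomorphic to a subquiver of a quiver mutation-equivalent to $Q$. This relation is transitive. It is called embedding in \cite{EJ}. A class of quivers is \emph{minor-closed} if it contains all minors of its members.

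Degree, planarity and treewidth refer to the underlying graph of a quiver. An \emph{induced minor} of a graph is obtained by deleting vertices and contracting edges. A \emph{surface} is a connected oriented surface with marked points, as in \cite{FST}. The quivers of its triangulations are mutation-equivalent, and we write $Q(S)$ for any of them.

A quiver is of \emph{finite mutation type} if its mutation class is finite, that is, if it has only finitely many $\Theta_m$ as minors. The structure of these quivers is known:

\begin{theorem}\label{th:FSTu}\cite[Theorem~6.1]{FSTu}
A connected quiver with at least three vertices is of finite mutation type if and only if it is the quiver of a triangulated surface or lies in one of eleven exceptional mutation classes.
\end{theorem}

\noindent
The exceptional classes are recognized by an $E_6$ or an $X_6$ minor \cite{FSTu,S1}. At the other extreme, Fomin, Igusa and Lee \cite{FIL} constructed quivers that have all $n$-vertex quivers as minors. Their examples can be taken planar, or of degree at most three, and their orientations are chosen for the purpose. We will treat arbitrary orientations and arbitrary minor-closed classes.

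The obstructions are built as follows. A \emph{ribbon graph} is a finite trivalent graph $G$, with loops and multiple edges allowed, together with a cyclic order of the three edge ends at each vertex. It is \emph{planar} if it has a plane drawing in which all these orders are clockwise. Replace each vertex of $G$ by a triangle, with one corner for each edge end. Replace each edge by a path joining the two corresponding corners, and orient this path so that it has arrows in both directions. We call the resulting simply-laced quiver
\begin{enumerate}
\item[(a)] a \emph{surface net} over $G$ if, in every triangle, all three arrows follow the cyclic order;
\item[(b)] an \emph{acyclic net} over $G$ if, in every triangle, exactly two arrows follow the cyclic order.
\end{enumerate}
A net is called \emph{planar} if the ribbon graph $G$ is planar. Connected surface nets are quivers of unpunctured surfaces (Lemma~\ref{lem:surface net}). An acyclic net has no oriented cycles, and it comes from a surface net by reversing one arrow in each triangle. Our first main result is the following:

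\begin{theorem}\label{th:grid}
Let $\PP$ be a minor-closed class of quivers and let $\Delta\ge 3$. Let $\PP_\Delta$ be the set of simply-laced members of $\PP$ of maximum degree at most $\Delta$.
\begin{enumerate}
\item[(i)] $\PP_\Delta$ has bounded treewidth if and only if $\PP$ omits the quiver of some unpunctured surface of genus zero and also omits some planar acyclic net.
\item[(ii)] The triangle-free members of $\PP_\Delta$ have bounded treewidth if and only if $\PP$ omits some planar acyclic quiver.
\end{enumerate}
\end{theorem}

\noindent
Treewidth is not invariant under mutation. The theorem bounds it at once for all simply-laced representatives of bounded degree of all the mutation classes in $\PP$. If we drop the planarity of the excluded quivers, we get a second dichotomy, which needs no bound on the degree:

\begin{theorem}\label{th:separators}
For a minor-closed class $\PP$ of quivers, the following are equivalent.
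\begin{enumerate}
\item[(i)] $\PP$ omits the quiver of some unpunctured surface and also omits some acyclic net.
\item[(ii)] Some graph is not an induced minor of any simply-laced member of $\PP$.
\item[(iii)] There is a constant $c$ such that every simply-laced member of $\PP$ with $n$ vertices and $m$ arrows has a set of at most $c\sqrt{m+1}$ vertices whose deletion leaves no component with more than $2n/3$ vertices.
\end{enumerate}
\end{theorem}

Both results rest on a statement about unavoidable minors:

\begin{theorem}\label{th:unavoidable}
Let $S$ be an unpunctured surface, $M$ an acyclic net and $H$ an acyclic quiver. There is a graph $F$ such that every simply-laced quiver $Q$ having $F$ as an induced minor satisfies the following.
\begin{enumerate}
\item[(i)] $Q(S)\preceq Q$ or $M\preceq Q$.
\item[(ii)] If all triangles of $Q$ are oriented, then $Q(S)\preceq Q$ or $H\preceq Q$.
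\item[(iii)] If $Q$ has no triangles, then $H\preceq Q$.
\end{enumerate}
If $S$ has genus zero and $M$ and $H$ are planar, then $F$ can be chosen planar.
\end{theorem}

One might expect (ii) to hold with no condition on the triangles. The next statement shows that it does hold up to a factor of $4$, and that it fails as it stands. The reason for the failure is linear algebra modulo $2$, of the kind used in \cite{S1}.

\begin{proposition}\label{prop:nets}
\begin{enumerate}
\item[(i)] For every acyclic quiver $H$, the quiver $4H$ is a minor of an acyclic net. The net can be chosen planar if $H$ is planar.
\item[(ii)] The Dynkin quiver $E_6$ is not a minor of any net.
\end{enumerate}
\end{proposition}

\noindent
Thus a simply-laced quiver of bounded degree and large treewidth has as a minor either a prescribed sphere with holes or $4H$ for a prescribed planar acyclic $H$. Neither obstruction can be dropped. Minors of surface quivers have weights at most $2$, and mutation-acyclic quivers omit a sphere with four holes (Section~\ref{sec:nets}).

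Here are two applications. The \emph{Cartan matrix} of an acyclic quiver has diagonal entries $2$ and off-diagonal entries $-|b_{ij}|$.

\begin{corollary}\label{cor:applications}
\begin{enumerate}
\item[(i)] For all $k$ and $\Delta$ there is $w$ with the following property. Suppose that $Q$ is simply-laced, has maximum degree at most $\Delta$, and is mutation-equivalent to an acyclic quiver whose Cartan matrix has at most $k$ negative eigenvalues. Then $Q$ has treewidth at most $w$.
\item[(ii)] For every acyclic quiver $H$ and every $s$ there is $d$ such that every simply-laced quiver of average degree at least $d$ has a subgraph $K_{s,s}$ or has $H$ as a minor.
\end{enumerate}
\end{corollary}

\noindent
The Cartan matrix of $K_{s,s}$ has at most one negative eigenvalue. So the degree bound is needed in (i), and therefore also in Theorem~\ref{th:grid}.

Our last result concerns finite lists of excluded minors. A class is \emph{well-quasi-ordered} if every infinite sequence $Q_1,Q_2,\dots$ in it has terms $Q_i\preceq Q_j$ with $i<j$. Ervin and Jackson \cite{EJ} showed that the space of all mutation classes is not Noetherian. Its Noetherian closed subspaces are the well-quasi-ordered minor-closed classes, and we determine them:

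\begin{theorem}\label{th:wqo}
A minor-closed class of quivers is well-quasi-ordered if and only if it contains only finitely many $\Theta_m$ and the quivers of only finitely many closed surfaces.
\end{theorem}

\noindent
The proof also shows that, among the quivers of surfaces with boundary, every minor-closed property is determined by finitely many excluded minors.

The graph-theoretic inputs are the theorems of Korhonen \cite{K}, Korhonen--Lokshtanov \cite{KL} and K\"uhn--Osthus \cite{KO}. A grid theorem for a related order on undirected graphs, the vertex-minor order, was proved in \cite{GKMW}. Our structure theorems concern only the simply-laced members of a class. We do not obtain their analogues for arbitrary weights, and we do not address the problem of deciding whether one given quiver is a minor of another.

Section~\ref{sec:pre} collects the reductions that we need, and Section~\ref{sec:proof} contains the proofs.

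\section{Preliminary results}
\label{sec:pre}

We use two special mutations repeatedly. Mutation at a source or a sink only reverses the arrows at that vertex. Suppose next that the only edges at $k$ are $i\to k\to j$, of weights $a$ and $b$. Mutating at $k$ and deleting $k$ adds $ab$ to $b_{ij}$ and changes nothing else. We call this \emph{suppressing} $k$.

\begin{lemma}\label{lem:path}
Let $P$ be a path of edges of weight $1$ in $Q$ whose interior vertices have no other neighbors. Suppose that $P$ has $p$ arrows in one direction and $q$ in the other. Let $1\le p'\le p$ and $1\le q'\le q$. Replacing $P$ by any path with $p'$ and $q'$ arrows in these directions gives a minor of $Q$.
\end{lemma}

\begin{proof}
Mutation at an interior source or sink interchanges two consecutive arrows of opposite directions. So the arrows of $P$ can be put in any order. If $p\ge2$, make two arrows of the first direction consecutive and suppress the vertex between them. Since $P$ has length at least three, the two neighbors of this vertex were not adjacent. Thus $p$ drops by one. The same applies to $q$.
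\end{proof}

The next lemma contracts a tree with an arbitrary orientation. Contraction along consistently directed paths was used in \cite{FIL}.

\begin{lemma}\label{lem:tree}
Let $X$ be a subquiver of $Q$ which is a simply-laced tree. Suppose that the arrows between $X$ and the other vertices all leave $X$, or all enter $X$. Contract $X$ to one vertex, adding the weights of edges that become parallel. The result is a minor of $Q$.
\end{lemma}

\begin{proof}
Call the arrows between $X$ and the other vertices \emph{external}. Suppose that they leave $X$. Mutate once at each vertex of $X$, treating the tail of every arrow of $X$ before its head. Each vertex is a source of the whole quiver when its turn comes. So each arrow of $X$ is reversed twice, each external arrow is reversed once, and nothing else changes. The inverse procedure applies when the external arrows enter $X$. We may therefore reverse all external arrows at will.

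Let $\ell$ be a leaf of $X$, with neighbor $t$ in $X$. If $t\to\ell$, make the external arrows leave $X$. Then $t\to\ell$ is the only arrow entering $\ell$. Mutating at $\ell$ and deleting $\ell$ transfers the external arrows of $\ell$ to $t$ and has no other effect. If $\ell\to t$, make the external arrows enter $X$ and do the same. By induction $X$ shrinks to one vertex. Finally, restore the direction of the external arrows.
\end{proof}

\begin{lemma}\label{lem:bipartite}
Let $H$ be acyclic. One can replace each arrow of $H$ by a path of length at least four, and orient these paths, so that the resulting simply-laced quiver $H'$ has only sources and sinks and satisfies $H\preceq H'$. If the first and last edge of each path are given weight $2$, the quiver obtained has $4H$ as a minor.
\end{lemma}

\begin{proof}
Choose an integer function $h$ on the vertices with $h(j)-h(i)\ge4$ for every arrow $i\to j$. Replace each such arrow by a directed path of length $h(j)-h(i)$. Suppressing the new vertices gives back $H$, or $4H$ in the weighted case.

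Extend $h$ so that it increases by $1$ along every arrow. As long as $\max h-\min h\ge2$, take a vertex where $h$ is largest. It is a sink. Mutate there and lower its value by $2$; this is the pushing-down operation of \cite{P}. The function still increases by $1$ along every arrow, its minimum does not decrease, and its sum decreases. So the process stops, and then every vertex is a source or a sink.
\end{proof}

We now turn to surfaces. We use the following facts from \cite{FST}. Any two ideal triangulations are connected by flips, and a flip mutates the quiver. Every surface has a triangulation without self-folded triangles. The quiver of such a triangulation has the arcs as its vertices. Its matrix is a sum over the triangles, each contributing an arrow from any side that is an arc to the clockwise next side, if that is also an arc.

\begin{lemma}\label{lem:gluing}
Let $S$ and $S'$ be surfaces with nonempty boundary. Suppose that $S'$ has at least the genus and at least the number of punctures of $S$. Suppose also that the boundary components of $S$ can be matched with distinct boundary components of $S'$ having at least as many marked points. Then $Q(S)\preceq Q(S')$.
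\end{lemma}

\begin{proof}
Gluing a triangle to a boundary segment adds one marked point to that boundary component. Next take a punctured disc, a one-holed torus or an annulus, with two marked points on one boundary component. Glue one of the two segments of this component to a boundary segment of the surface. This adds a puncture, a handle, or a boundary component with any desired number of marked points, and it preserves the other numbers. So $S'$ is obtained from $S$ by such gluings.

Take a triangulation $T$ of $S$ without self-folded triangles and extend it to a triangulation $T'$ of $S'$. No new triangle has an arc of $T$ as a side. Hence the quiver of $T$ is a subquiver of the quiver of $T'$.
\end{proof}

A connected ribbon graph thickens to an oriented surface with boundary, which has genus zero exactly when the ribbon graph is planar. We call a net, or an oriented subdivision of a graph, \emph{$N$-rich} if each of the paths replacing the edges has at least $N$ arrows in each direction.

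\begin{lemma}\label{lem:surface net}
Let $R$ be an $N$-rich surface net over a connected ribbon graph $G$, where $N\ge1$. Then $R$ is the quiver of a triangulation of the thickening of $G$, with no punctures and with at least $N$ marked points on each boundary component.
\end{lemma}

\begin{proof}
For each triangle of $R$ take a geometric triangle with sides labeled by its three corners. For each arrow $i\to j$ of the paths take a geometric triangle with sides $i$, $j$ and one unlabeled side. Place the labels so that all arrows run clockwise. Each vertex of $R$ labels exactly two sides. Glue these, respecting orientations.

The triangles coming from one path form a strip. The strips are attached to the remaining triangles according to the cyclic orders of $G$, so we obtain the thickening of $G$. An unlabeled side lies on the left or on the right of its strip according to the direction of the corresponding arrow. Thus both sides of every strip contain at least $N$ boundary segments. A puncture would require the triangles around it to run along an entire side of some strip without meeting a boundary segment, so there are none. Every boundary component runs along a side of a strip, so it has at least $N$ marked points. The quiver of the triangulation is $R$ by construction.
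\end{proof}

\begin{lemma}\label{lem:acyclic net}
Let $M$ be an acyclic net over $G$. If $N$ is large enough, then $M$ is a minor of every $N$-rich acyclic net $R$ over $G$.
\end{lemma}

\begin{proof}
Take $N$ so that every path of $M$ has at most $N-2$ arrows in each direction. A triangle of $R$ has the form $x\to y\to z$, $x\to z$, where $(x,y,z)$ is the cyclic order. So its orientation is determined by its source $x$.

By Lemma~\ref{lem:path} we can reorder the path attached at $x$ so that its first arrow leaves $x$. Then $x$ is a source of the quiver. Mutation at $x$ gives $y\to z\to x$, $y\to x$. This triangle has the same cyclic order, and its source is $y$. After at most two such steps the triangle is oriented as in $M$.

Do this for all triangles. Each end of a path is used at most once, and each use reverses one arrow. So every path keeps at least $N-2$ arrows in each direction. Lemma~\ref{lem:path} now turns the paths into those of $M$.
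\end{proof}

\section{Proofs of Main Results}
\label{sec:proof}

\subsection{Proof of Theorem~\ref{th:unavoidable}}

We first find a subquiver of a uniform shape, in three lemmas. An \emph{inflation} of a trivalent graph is obtained by replacing some of its vertices by triangles, with one corner for each edge end, and replacing every edge by a path of length at least two. The first lemma is a standard observation in the study of induced minors; compare \cite{AAKST}.

\begin{lemma}\label{lem:inflation}
Let $F_0$ be a trivalent graph, and let $F$ be obtained from it by placing five new vertices on each edge. Any graph having $F$ as an induced minor has an induced subgraph which is an inflation of $F_0$.
\end{lemma}

\begin{proof}
There are disjoint connected vertex sets $X_w$, for $w\in F$, such that $X_w$ and $X_{w'}$ are joined by an edge exactly when $w$ and $w'$ are adjacent. Consider an edge $uv$ of $F_0$, subdivided by $w_1,\dots,w_5$. Inside $X_{w_1}\cup\dots\cup X_{w_5}$, take a shortest path $y_1\dots y_r$ from a vertex of $X_{w_1}$ with a neighbor in $X_u$ to a vertex of $X_{w_5}$ with a neighbor in $X_v$. This path is induced, $r\ge5$, and only its ends have neighbors in $X_u\cup X_v$.

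Fix a vertex $u$ of $F_0$. Add to $X_u$ the first two vertices of the path at each of its three edge ends. The three second vertices $a,b,c$ have degree one in the resulting connected graph. Let $Z$ be a minimal connected induced subgraph of it containing $a,b,c$. Let $P$ be a shortest path from $a$ to $b$ in $Z$. Let $P'$ be a shortest path in $Z$ from $c$ to a vertex $z$ having a neighbor on $P$. By minimality, $Z$ consists of the vertices of $P$ and $P'$.

If $z$ had two non-adjacent neighbors on $P$, we could delete the vertices of $P$ between them, against minimality. So $z$ has one neighbor on $P$, or two adjacent ones. These are interior vertices of $P$, because $a$ and $b$ have degree one. Hence $Z$ consists of a vertex or a triangle with three paths attached, ending at $a,b,c$. The graphs $Z$, together with the remaining vertices of the paths $y_1\dots y_r$, induce an inflation of $F_0$.
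\end{proof}

\begin{lemma}\label{lem:ramsey}
For every ribbon graph $G$ there is a trivalent graph $F_0$, planar if $G$ is planar, with the following property. Suppose that each vertex of $F_0$ is given one of three colors and a cyclic order of its edge ends. Then $F_0$ contains a subdivision of $G$ whose branch vertices all have the same color and carry the cyclic orders prescribed by $G$.
\end{lemma}

\begin{proof}
We first ignore planarity. Let $G$ have $n$ vertices. Take $3n$ vertices, called centers, and attach three new vertices, called ports, to each. Join every two ports by an edge. Then expand each port into a tree so that the graph becomes trivalent.

Some $n$ centers have the same color. Identify them with the vertices of $G$, and match their ports with the edge ends of $G$ so that the cyclic orders agree. An edge of $G$ is then realized by a path through its two ports. No port is used twice, so we obtain the required subdivision.

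For the planar case we prove the following claim.

\emph{Claim.} For every plane trivalent graph $G$ and every $k\geq1$ there is a plane trivalent graph $G_k$ with this property: for any coloring of its vertices with $k$ colors, $G_k$ contains a subdivision of $G$ with the same clockwise orders and with all branch vertices of one color.

Take $G_1=G$. Given $G_k$, choose a $3$-connected plane trivalent graph $K$ and a vertex $u$ such that $K-u$ contains a subdivision of $G_k$ with the same clockwise orders. This is possible because a large piece of the hexagonal grid contains such a subdivision, and the piece lies in a $3$-connected plane trivalent graph. Form $G_{k+1}$ by replacing a small disc around each vertex of $G$ with a disc containing a copy of $K-u$. The three edges formerly at $u$ take the place of the three edge ends at that vertex.

Color $G_{k+1}$ with $k+1$ colors. If some copy of $K-u$ misses the last color, the property of $G_k$ applies inside that copy. Otherwise choose a vertex of the last color in each copy. By $3$-connectivity, it is joined to $u$ in $K$ by three internally disjoint paths. These paths leave the copy through its three outgoing edges. Three such paths in a disc have the same cyclic order at their common starting point as on the boundary of the disc. So they form the required subdivision of $G$, and the claim is proved.

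Now let $G$ be a planar ribbon graph, drawn with clockwise orders. Apply the claim with $k=6$ to the disjoint union of $G$ and its mirror image. The six colors record the given color and whether the given cyclic order is clockwise. If the orders at the resulting branch vertices are clockwise, use the copy of $G$. If they are not, use the mirror image.
\end{proof}

\begin{lemma}\label{lem:extract}
For every ribbon graph $G$ and every $N\geq1$ there is a graph $F$, planar if $G$ is planar, with the following property. Every simply-laced quiver $Q$ having $F$ as an induced minor has an $N$-rich subquiver $R$ which is one of the following:
\begin{enumerate}
\item[(a)] an orientation of a subdivision of $G$;
\item[(b)] a surface net over $G$;
\item[(c)] an acyclic net over $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a \emph{diamond} we mean the graph with vertices $a,b,c,d$ and edges $ab$, $ac$, $bc$, $bd$, $cd$. The two routes $abcd$ and $acbd$ traverse its middle edge $bc$ in opposite directions. Insert a chain of $2N$ diamonds into every edge of $G$, entering each at $a$ and leaving it at $d$. This gives a ribbon graph $G'$, which we take planar if $G$ is planar. Let $F_0$ be given by Lemma~\ref{lem:ramsey} for $G'$, and let $F$ be its subdivision from Lemma~\ref{lem:inflation}.

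Then $Q$ has a subquiver $I$ whose underlying graph is an inflation of $F_0$. Color a vertex of $F_0$ according to whether it appears in $I$ as a single vertex, an oriented triangle or a non-oriented triangle. In the last two cases give it the cyclic order followed by at least two arrows of the triangle. In the first case give it any cyclic order. Lemma~\ref{lem:ramsey} yields a subdivision of $G'$ in $F_0$ with branch vertices of one color and with the correct cyclic orders.

For each diamond, fix an arrow of $I$ on one of the paths that represent its middle edge. By the choice of route through the diamond we can traverse this arrow in either direction. In every chain, traverse $N$ of the fixed arrows forward and $N$ backward. The chosen routes form a subdivision of $G$ in $F_0$.

Let $R$ be the subquiver of $I$ on the vertices of the paths that represent the edges of this subdivision. Every unused path of $I$ has an interior vertex, so it contributes no edge to $R$. Where a route passes through a triangle, $R$ contains only two of its corners. At the branch vertices, $R$ contains the whole vertex or triangle. So $R$ is $N$-rich, and it has the form (a), (b) or (c) according to the common color.
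\end{proof}

We can now prove the theorem. Let $H'$ be the quiver given by Lemma~\ref{lem:bipartite} for the disjoint union of $H$ and $M$. Choose three ribbon graphs:
\begin{itemize}
\item $G_a$ has the underlying graph of $H'$ as a minor, in the usual sense for graphs;
\item $G_b$ is connected, and its thickening has the genus of $S$ and at least as many boundary components as $S$;
\item $G_c$ is the ribbon graph of $M$.
\end{itemize}
Under the planarity hypotheses of the theorem, all three can be chosen planar. Let $N$ be at least the number of marked points of $S$, and large enough for Lemma~\ref{lem:acyclic net}. Let $F$ be given by Lemma~\ref{lem:extract} for $N$ and the disjoint union of $G_a,G_b,G_c$. Let $R$ be the resulting subquiver of $Q$.

Case (a). The graph $G_a$ contains disjoint trees $T_w$, one for each vertex $w$ of $H'$, and an edge joining $T_w$ to $T_{w'}$ for each arrow $w\to w'$ of $H'$. Pass to the subquiver of $R$ formed by the subdivisions of these trees and edges. The other edges of $G_a$ disappear, since each of them is subdivided.

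On the path corresponding to $w\to w'$, choose an arrow that points from the side of $T_w$ to the side of $T_{w'}$. One exists because $R$ is $N$-rich. Removing the chosen arrows leaves trees $X_w$, and each $X_w$ is a subquiver. Every $w$ is a source or a sink of $H'$, so the chosen arrows at $X_w$ all leave it or all enter it. By Lemma~\ref{lem:tree} we can contract these trees one after another. The result is $H'$. Hence both $H$ and $M$ are minors of $Q$.

Case (b). By Lemmas~\ref{lem:surface net} and~\ref{lem:gluing}, the part of $R$ over $G_b$ has $Q(S)$ as a minor.

Case (c). By Lemma~\ref{lem:acyclic net}, the part of $R$ over $G_c$ has $M$ as a minor.

These cases give (i). Case (c) requires a non-oriented triangle in $Q$, and case (b) requires an oriented one. This gives (ii) and (iii). \qed

\subsection{Proofs of Theorems~\ref{th:grid} and~\ref{th:separators}}

We use two results on induced minors. Let $F$ be a fixed graph.
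\begin{itemize}
\item If $F$ is planar, then the graphs of maximum degree at most $\Delta$ without an induced minor $F$ have bounded treewidth \cite{K}.
\item For any $F$, a graph with $m\geq1$ edges and no induced minor $F$ has a set of $O_F(\sqrt m)$ vertices whose deletion leaves no component with more than two thirds of the vertices \cite{KL}.
\end{itemize}

Suppose that $\PP$ omits $Q(S)$, with $S$ unpunctured of genus zero, and omits a planar acyclic net $M$. By Theorem~\ref{th:unavoidable}(i), some planar graph is not an induced minor of any simply-laced member of $\PP$. So $\PP_\Delta$ has bounded treewidth by \cite{K}.

Conversely, suppose that $\PP$ contains the quivers of all unpunctured surfaces of genus zero, or all planar acyclic nets. Using Lemma~\ref{lem:surface net} in the first case, we see that $\PP$ contains a net over every connected planar ribbon graph $G$. Such a net has maximum degree three and contracts to $G$. Connected planar trivalent graphs have unbounded treewidth, so $\PP_\Delta$ does too. This proves Theorem~\ref{th:grid}(i). Part (ii) follows in the same way from Theorem~\ref{th:unavoidable}(iii). For its converse, use acyclic orientations of subdivided planar trivalent graphs.

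In Theorem~\ref{th:separators}, (i) implies (ii) by Theorem~\ref{th:unavoidable}(i), and (ii) implies (iii) by \cite{KL}. Suppose that (i) fails. Then $\PP$ contains, over every connected ribbon graph, a net whose paths all have length two. Take the ribbon graphs to be trivalent expanders. Replacing vertices by triangles and subdividing each edge once preserves expansion up to a constant factor. So every separator as in (iii) contains a fixed positive proportion of the vertices of these nets. Their number of arrows is linear in their number of vertices, so (iii) fails. \qed

\subsection{Proofs of Proposition~\ref{prop:nets} and Corollary~\ref{cor:applications}}
\label{sec:nets}

For Proposition~\ref{prop:nets}(i), start with the weighted quiver of Lemma~\ref{lem:bipartite}, which has $4H$ as a minor. Let $u$ be a non-isolated vertex of $H$. Suppose that it is a source in the weighted quiver; for a sink, reverse all arrows in what follows. It is joined by edges of weight $2$ to distinct vertices $z_1,\dots,z_d$. Replace $u$ and these edges by the arrows
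\[
x_i\to y_i\to z_i,\quad x_i\to z_i\quad(1\le i\le d),\qquad y_i\to w_i\leftarrow x_{i+1}\quad(1\le i<d).
\]
Mutating at each $y_i$ and deleting it gives an edge $x_i\to z_i$ of weight $2$ and, for $i<d$, an arrow $x_i\to w_i$. The vertices $x_i,w_i$ then form a tree whose external arrows all leave it. Lemma~\ref{lem:tree} recovers $u$.

Make this replacement at every $u$. We get disjoint non-oriented triangles joined by paths that have arrows in both directions. The corners $x_1$ and $y_d$ have no path attached. At each of them attach a path to a new triangle, join the other two corners of that triangle by a path, and orient the new parts as the definition of an acyclic net requires. Isolated vertices of $H$ can be taken from additional components. The result is an acyclic net with $4H$ as a minor.

If $H$ is planar, list $z_1,\dots,z_d$ in cyclic order around $u$ and place the triangles along a small circle around $u$. The majority of arrows then runs in the same sense in all these triangles. Listing the $z_i$ in the opposite order reverses this sense. So we can make it clockwise at every $u$, and the net is planar.

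For (ii), say that a quiver has property $(*)$ if one can assign a two-element set $v(i)$ to each vertex $i$ so that
\[
b_{ij}\equiv|v(i)\cap v(j)|\pmod 2\quad\text{for all }i,j .
\]
Configurations of this kind are familiar from the theory of transvection groups over $\ZZ/2\ZZ$ \cite{BH}. A net has $(*)$. Indeed, each vertex lies in exactly two pieces, a piece being a triangle or an edge of one of the paths, and we let $v(i)$ consist of these two pieces.

Property $(*)$ passes to subquivers. It also survives $\mu_k$. This mutation is the change of basis $e_k\mapsto-e_k$, $e_j\mapsto e_j+[b_{jk}]_+e_k$ for the skew-symmetric form $B$. When $[b_{jk}]_+$ is odd, the sets $v(j)$ and $v(k)$ share exactly one element, and we replace $v(j)$ by their symmetric difference. This again has two elements.

Suppose that the tree $E_6$ had $(*)$, and let $c$ be its branch vertex. The set of each of the three neighbors of $c$ contains exactly one element of $v(c)$. So two of these sets meet. The corresponding vertices are not adjacent, so the two sets are equal. These two vertices then have the same neighbors, which is false in $E_6$. This proves the proposition.

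For Corollary~\ref{cor:applications}(i), let $\PP$ be the class of all minors of acyclic quivers whose Cartan matrix has at most $k$ negative eigenvalues. Let $Q$ be mutation-equivalent to such an acyclic quiver. By \cite{ST,S2}, there is a symmetric matrix congruent to the Cartan matrix, with diagonal entries $2$ and with off-diagonal entries equal to those of $Q$ up to sign. If $k+1$ disjoint copies of $\Theta_4$ formed a subquiver of $Q$, this matrix would have at least $k+1$ negative eigenvalues. So $\PP$ omits that quiver. By Proposition~\ref{prop:nets}(i), it omits a planar acyclic net.

All members of $\PP$ are mutation-acyclic \cite{BMR}. Let $S$ be the sphere with four holes and two marked points on each. The matrix of $Q(S)$ has corank $4$ \cite[Theorem~14.3]{FST}. A connected acyclic quiver of finite mutation type with at least three vertices is Dynkin or extended Dynkin \cite{BR}, so its matrix has corank at most $3$. Since corank is invariant under mutation, $Q(S)$ is not mutation-acyclic. Theorem~\ref{th:grid}(i) now applies to $\PP$.

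For (ii), let $F$ be as in Theorem~\ref{th:unavoidable}, and let $F'$ be obtained by subdividing each of its edges. By \cite{KO}, a graph of sufficiently large average degree with no subgraph $K_{s,s}$ has an induced subdivision of $F'$. The corresponding subquiver is triangle-free and has $F$ as an induced minor. So it has $H$ as a minor by Theorem~\ref{th:unavoidable}(iii). \qed

\subsection{Proof of Theorem~\ref{th:wqo}}

As in \cite{FST}, closed surfaces have at least one puncture, and spheres have at least four. Their quivers are connected. The next lemma is a special case of the results of Felikson and Tumarkin \cite{FeT}. We include its short proof.

\begin{lemma}\label{lem:closed}
Let $S$ be a closed surface. Then $Q(S)$ is not a minor of any connected quiver of finite mutation type with more vertices.
\end{lemma}

\begin{proof}
Otherwise some quiver of finite mutation type consists of the quiver of a triangulation $T$ of $S$ and one further vertex $v$ adjacent to it. Shear coordinates give a bijection between integral laminations of $S$ and integer vectors indexed by the arcs of $T$, and under flips they change by the mutation rule \cite[Sections~12--13]{FT}. So the row of $v$ is the coordinate vector of a nonempty lamination $L$.

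Some simple closed curve crosses $L$ essentially. If $\tau$ is the Dehn twist along it, the laminations $\tau^k(L)$ are pairwise distinct. Their coordinate vectors with respect to $T$ are therefore unbounded. These are the coordinate vectors of $L$ with respect to the triangulations $\tau^{-k}(T)$, which are connected to $T$ by flips. So the mutation class has unbounded weights, a contradiction.
\end{proof}

The quivers $\Theta_m$ are pairwise incomparable. Infinitely many closed surfaces give quivers with unboundedly many vertices, and by Lemma~\ref{lem:closed} any two of different sizes are incomparable. Hence the conditions of the theorem are necessary.

For sufficiency we use Higman's lemma \cite{Hi}. It says that finite multisets over a well-quasi-ordered set are well-quasi-ordered, where one multiset is below another if its elements can be matched with distinct elements of the other that are at least as large.

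Describe a surface with boundary by its genus, its number of punctures, and the multiset of the numbers of marked points on its boundary components. These data are well-quasi-ordered, by Higman's lemma and because finite products of well-quasi-orders are well-quasi-orders. By Lemma~\ref{lem:gluing}, the quivers of surfaces with boundary are therefore well-quasi-ordered by $\preceq$.

Now let $\PP$ satisfy the two conditions. The weights of its members are bounded, so all its members are of finite mutation type. By Theorem~\ref{th:FSTu}, all but finitely many mutation classes of connected members of $\PP$ come from surfaces with boundary. So the connected members are well-quasi-ordered. Disjoint unions respect $\preceq$, and Higman's lemma applied to the multisets of components completes the proof. \qed

\end{document}
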